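\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb C}\def\R{\mathbb R}\def\ri{{\rm i}}\def\1{{\bf 1}}
\def\U{{\rm U}}\def\SU{{\rm SU}}\def\GL{{\rm GL}}
\def\tr{\operatorname{tr}}\def\diag{\operatorname{diag}}\def\Re{\operatorname{Re}}
\def\cM{{\mathcal M}}\def\cC{{\mathcal C}}\def\cD{{\mathcal D}}\def\cO{{\mathcal O}}
\def\fP{{\mathfrak P}}\def\reg{{\rm reg}}
\def\bV{{\mathbb V}}\def\bE{{\mathbb E}}\def\bW{{\mathbb W}}
\def\bt{\bar\theta}

\begin{document}

\begin{center}
{\Large\bf Hyperbolic real form of the spin RS model: self-duality,\\[2pt] factorized scattering and a Wess--Zumino obstruction}
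\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the hyperbolic real form of the spin Ruijsenaars--Schneider system of Krichever and Zabrodin. It describes $n$ particles on the line with $d$-component spins and a coupling $0<\gamma<\pi$. We construct a global phase space on which the flows are complete, and prove that it is a quasi-Hamiltonian $\U(d)$-space with an involution exchanging positions and actions. Every trajectory is asymptotically free. The wave maps provide action-angle variables, and the scattering map factorizes into explicit two-body Yang--Baxter maps. We then determine when the system is Hamiltonian in the usual sense. For $d\geq2$, a symplectic form that is preserved by the flow and gives the positions their standard Poisson brackets exists if and only if $n\min(\gamma,\pi-\gamma)<\pi$. Below this threshold we give the form explicitly. At and above it, there is not even a closed 2-form with these properties.
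\end{abstract}

\tableofcontents

\section{Introduction}

Among the integrable many-body systems of Ruijsenaars--Schneider (RS) type \cite{RS}, the hyperbolic model on the real line has a special place, because its particles scatter like solitons. Ruijsenaars \cite{Ru} constructed its global action-angle map, showed that the model is self-dual, and proved that its scattering factorizes. Our aim is to obtain the corresponding theory for particles with spin, and to decide whether such particles form a Hamiltonian system.

The spin RS models were introduced by Krichever and Zabrodin \cite{KZ} through their equations of motion, as relativistic versions of the Gibbons--Hermsen models \cite{GH}. In the holomorphic setting, Poisson structures were found in the rational case in \cite{AF} and in the trigonometric/hyperbolic case in \cite{CF,AO}. They were recently related to Coulomb branches \cite{AH1}, which also led to a Hamiltonian deformation of the elliptic model \cite{AH2,AHP}. Real forms need separate arguments. Fairon, Feh\'er and Marshall \cite{FFM} derived the Hamiltonian structure and degenerate integrability of a trigonometric real form, and listed the hyperbolic real form among the open problems, together with the global description of phase spaces and duality. A second trigonometric form was found in \cite{FF}. For real hyperbolic systems, Poisson structures are known on the collective variables of the Braden--Hone equations \cite{BH,Li,F}. These variables do not see the individual spins.

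The variables of our model are real positions $q_i$ and row vectors $v_i\in\C^d$, for $i=1,\dots,n$. We put $F_{ij}:=v_iv_j^\dagger$ and $q_{ij}:=q_i-q_j$. The equations of \cite{KZ}, with the two families of spins complex conjugate to each other, read
\begin{equation}\label{eom}
\frac12\dot q_i=F_{ii},\qquad
\dot v_i=\ri\eta_iv_i-\sum_{j\neq i}V\Bigl(\frac{q_{ji}}2\Bigr)F_{ij}v_j,\qquad
V(x)=\coth x-\coth(x-\ri\gamma),
\end{equation}
where $0<\gamma<\pi$. The real functions $\eta_i$ are arbitrary, since the phase of each $v_i$ is a gauge degree of freedom. It follows that
\begin{equation}\label{newton}
\frac12\ddot q_i=\sum_{j\neq i}|F_{ij}|^2\,\frac{2\coth(q_{ij}/2)}{1+\sin^{-2}(\gamma)\sinh^2(q_{ij}/2)} .
\end{equation}
These equations define a vector field $\bV$ on the $2nd$-dimensional manifold
\begin{equation}\label{Mreg}
\cM^\reg:=\{q_1<\dots<q_n\}\times\bigl((\C^d\setminus0)/\U(1)\bigr)^n .
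\end{equation}
It is invariant under simultaneous $\U(d)$ rotations of the spins. For $d\geq2$ it is incomplete, because two particles with orthogonal spins can collide.

In the Hamiltonian formulations of \cite{AF,CF,AO,AH1,FFM}, the position $q_i$ generates the rescaling of the $i$-th spin. Up to normalization and gauge, this means
\begin{equation}\label{can}
\{q_i,q_j\}=0,\qquad\{v_j,q_i\}=-\tfrac12\delta_{ij}v_j ;
\end{equation}
see for instance \cite[Theorem 5.8]{FFM}. For spinless particles it says that the momenta are conjugate to the positions. One might expect a symplectic form obeying \eqref{can} to exist for all couplings, as it does in the trigonometric case. This is false. We prove that for $d\geq2$ \emph{a $\bV$-invariant symplectic form satisfying \eqref{can} exists if and only if}
\begin{equation}\label{thr}
n\,\min(\gamma,\pi-\gamma)<\pi .
\end{equation}
In particular, at any fixed coupling it exists for only finitely many $n$. The structure that exists for all $n$ and $\gamma$ is quasi-Hamiltonian in the sense of \cite{AMM}. Its moment map takes values in the compact group $\U(d)$, and the exterior derivative of its 2-form is the Wess--Zumino 3-form. When \eqref{thr} fails, the image of the moment map contains a translate of $\SU(2)$, and this is the source of the obstruction.

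The quasi-Hamiltonian structure is also the right setting for scattering theory. Whenever the particles are divided into two groups, the phase space becomes locally the fusion product of the phase spaces of the groups. A duality involution turns this into a decomposition according to asymptotic velocities, and the wave maps and the factorization of scattering follow from it.

Several ingredients come from earlier work. Our matrix constraint is a real slice of the one in \cite{CF}. Solution by diagonalization goes back to \cite{Ru,RaSu}, and for $d=1$ the duality and the position shifts are those of \cite{Ru}. For $d=1$ and $\gamma=\pi/2$, the same Lyapunov equation underlies the spectral involution of Pushnitski and Treil \cite{PT}. Our moment map is a value of the Liv\v sic characteristic function of a dissipative matrix, whose multiplicativity is classical \cite{Br}. The passage from a group valued moment map to its logarithm is due to \cite{AMM}. Finally, the two-body map that we find for the spin directions is known from vector and matrix solitons \cite{Ma,GV,CZ,LC}; here it is derived from the particle dynamics \eqref{eom}.

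The paper is organized as follows. In Section \ref{S2} we complete $\cM^\reg$ to a manifold $\cM$ and introduce the duality. Section \ref{S3} establishes the quasi-Hamiltonian structure (Theorem \ref{Tq}). Section \ref{S4} contains the action-angle variables, the asymptotics of all trajectories (Theorem \ref{Tas}) and the factorization (Theorem \ref{Tfac}). The criterion \eqref{thr} is Theorem \ref{Tmain} in Section \ref{S5}. Section \ref{S6} lists some remaining questions, and the matrix calculations are collected in an appendix.

\medskip\noindent\textbf{Note on conventions.} For an invertible matrix function $g$ we write $\theta_g=g^{-1}dg$, $\bt_g=dg\,g^{-1}$ and $\chi(g)=\frac16\tr(\theta_g\wedge\theta_g\wedge\theta_g)$. Matrix valued 1-forms satisfy $\tr(\alpha\wedge\beta)=-\tr(\beta\wedge\alpha)$ and $\overline{\tr(\alpha\wedge\beta)}=\tr(\alpha^\dagger\wedge\beta^\dagger)$. The Hamiltonian vector field of $f$ contracts the 2-form to $-df$. The set of positive definite Hermitian $n\times n$ matrices is denoted $\fP(n)$.

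\section{The global phase space and its flows}\label{S2}

We realize the system as the projection of a free motion of matrices. Define
\begin{equation}\label{con}
\cC:=\bigl\{(X,L,u)\in\fP(n)\times\fP(n)\times\C^{n\times d}\ \big|\ e^{\ri\gamma}XL-e^{-\ri\gamma}LX=\ri uu^\dagger\bigr\}.
\end{equation}
The gauge group $\U(n)$ acts by $(X,L,u)\mapsto(gXg^{-1},gLg^{-1},gu)$, and we set
\[
\cM=\cM_n:=\cC/\U(n).
\]
The group $\U(d)$ acts on $\cM$ by $u\mapsto uk^{-1}$. For $\zeta\in\mathfrak u(d)$, let $\zeta_\cM$ be the vector field given by $\delta u=u\zeta$. We call a pair $(X,u)$ \emph{cyclic} if the columns of the matrices $X^ku$, $k\geq0$, span $\C^n$.

\begin{lemma}\label{Lcyc}
Forgetting $L$ identifies $\cC$ with the open set of cyclic pairs in $\fP(n)\times\C^{n\times d}$. The quotient $\cM$ is a connected real-analytic manifold of dimension $2nd$. The dense open subset where $X$ has simple spectrum is identified with $\cM^\reg$ by
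\begin{equation}\label{lax}
X=\diag(e^{q_1},\dots,e^{q_n}),\qquad u=2\sqrt{\sin\gamma}\,X^{1/2}v,\qquad
L_{ij}=\frac{2\ri\sin\gamma\;F_{ij}}{\sinh(q_{ij}/2+\ri\gamma)},
\end{equation}
where $v$ is the matrix with rows $v_i$.
\end{lemma}

\begin{proof}
With $A=e^{\ri\gamma}X$, the constraint is $AL-LA^\dagger=\ri uu^\dagger$. The spectrum of $A$ lies in the open upper half-plane. Hence this linear equation has the unique solution
\[
L=\int_0^\infty e^{\ri sA}uu^\dagger e^{-\ri sA^\dagger}ds,
\]
which depends analytically on $(X,u)$ and is positive definite exactly when $(X,u)$ is cyclic. A unitary matrix fixing a cyclic pair fixes every $X^ku$, so $\U(n)$ acts freely. If $X$ is diagonal with distinct entries, cyclicity means that no row of $u$ vanishes, and the constraint gives the formula for $L_{ij}$. Finally, $\cM^\reg$ is connected and dense.
\end{proof}

Complex conjugation of the constraint shows that
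\begin{equation}\label{dual}
\cD(X,L,u):=(\bar L,\bar X,\bar u)
\end{equation}
defines an analytic involution of $\cM$. We call it the \emph{duality map}. For any smooth real function $f$ on $(0,\infty)$, the formulae
\begin{align}
(X,L,u)&\mapsto(gXg,L,gu),& g&=\exp\bigl(\tfrac12tLf'(L)\bigr),\label{flowL}\\
(X,L,u)&\mapsto(X,gLg,gu),& g&=\exp\bigl(-\tfrac12tXf'(X)\bigr),\label{flowX}
\end{align}
preserve the constraint and define complete flows on $\cM$. The duality map interchanges them, up to time reversal.

\begin{proposition}\label{Peom}
The flow \eqref{flowL} with $g=e^{tL/2}$ is generated by an analytic extension of $\bV$ to $\cM$. It conserves $H:=\tr L=2\sum_iF_{ii}$.
\end{proposition}

\begin{proof}
On $\cM^\reg$ we keep $X$ diagonal by adding an infinitesimal gauge transformation $K\in\mathfrak u(n)$, so that
\[
\dot X=\tfrac12(LX+XL)+[K,X],\qquad\dot u=(\tfrac12L+K)u .
\]
The first equation gives $\dot q_i=L_{ii}=2F_{ii}$, and $K_{ij}=\frac12L_{ij}\coth(q_{ij}/2)$ for $i\neq j$. The second then becomes
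\[
\dot v_i=K_{ii}v_i+\sum_{j\neq i}\frac{L_{ij}}{2\sinh(q_{ij}/2)}\,v_j .
\]
This is \eqref{eom}, because $\ri\sin\gamma/(\sinh x\,\sinh(x+\ri\gamma))=-V(-x)$.
\end{proof}

\section{The quasi-Hamiltonian structure}\label{S3}

We use the axioms of \cite{AMM} in the form given in \cite{Bo}, with the trace form on $\mathfrak u(d)$. A quasi-Hamiltonian $\U(d)$-space $\cM$ carries an invariant 2-form $\omega$ and a conjugation equivariant map $\Phi:\cM\to\U(d)$ such that
\begin{equation}\label{Q}
\text{(Q1) }\ d\omega=\chi(\Phi),\qquad
\text{(Q2) }\ \iota_{\zeta_\cM}\omega=\tfrac12\tr\bigl(\zeta(\theta_\Phi+\bt_\Phi)\bigr),\qquad
\text{(Q3) }\ \ker\omega\cap\ker d\Phi=0 .
\end{equation}
A vector field $\bV_f$ is called the Hamiltonian vector field of $f$ if $\iota_{\bV_f}\omega=-df$ and $\bV_f[\Phi]=0$. It is unique by (Q3), and it preserves $\omega$ by (Q1). The fusion product of two such spaces is their Cartesian product with
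\begin{equation}\label{fus}
\omega=\omega_1+\omega_2-\tfrac12\tr(\theta_{\Phi_1}\wedge\bt_{\Phi_2}),\qquad\Phi=\Phi_1\Phi_2 .
\end{equation}
This operation is associative and is denoted by $\circledast$.

\subsection{The 2-form and the moment map}

Consider pairs $(Y,u)$ with $Y\in\GL(n,\C)$ and $Y-Y^\dagger=\ri uu^\dagger$. Write $Z:=Y^\dagger$ and introduce the Hermitian matrix valued 1-forms
\[
\kappa:=dY-\ri\,du\,u^\dagger=dZ+\ri u\,du^\dagger,\qquad
\kappa':=dY-\ri u\,du^\dagger=dZ+\ri\,du\,u^\dagger .
\]
Then define
\begin{equation}\label{sigma}
\Phi(Y,u):=\1+\ri u^\dagger Z^{-1}u,\qquad
\sigma(Y,u):=\frac\ri2\tr\bigl((Y^{-1}+Z^{-1})du\wedge du^\dagger\bigr)+\frac12\tr\bigl(Y^{-1}\kappa\wedge Z^{-1}\kappa'\bigr).
\end{equation}
On $\cC$ we take $Y=e^{\ri\gamma}XL$ and set
\begin{equation}\label{omega}
\omega(X,L,u):=\Re\tr\bigl(dL\,L^{-1}\wedge X^{-1}dX\bigr)+\sigma(e^{\ri\gamma}XL,u).
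\end{equation}
This expression arises by restricting to $\cC$ the holomorphic 2-form on the fusion of the double of $\GL(n,\C)$ with Van den Bergh's space \cite{VdB,Bo}. We shall not rely on that fact. All we need is contained in the next lemma, which is proved in Appendix \ref{SA}.

\begin{lemma}\label{Lid}
\begin{enumerate}
\item[(a)] The matrix $\Phi$ is unitary, and the form $\sigma$ is real and satisfies (Q2).
\item[(b)] The substitution $(Y,u)\mapsto(Y^T,\bar u)$ sends $\Phi$ to $\Phi^T$ and $\sigma$ to $-\sigma$.
\item[(c)] If $u=\binom{u_1}{u_2}$ and $Y=\begin{pmatrix}Y_1&0\\ \ri u_2u_1^\dagger&Y_2\end{pmatrix}$, then $\sigma$ and $\Phi$ are obtained from $\sigma(Y_a,u_a)$ and $\Phi(Y_a,u_a)$, $a=1,2$, by the fusion rule \eqref{fus}.
\item[(d)] Let $g$ be a variable element of $\GL(n,\C)$. Then $\Phi(gYg^\dagger,gu)=\Phi(Y,u)$ and
\begin{equation}\label{sg}
\sigma(gYg^\dagger,gu)=\sigma(Y,u)+\Re\tr\bigl(\theta_g\wedge(\bt_Y-\bt_Z)+Y^{-1}\theta_gY\wedge\theta_g^\dagger\bigr).
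\end{equation}
\item[(e)] Let $(X,L,u)=(gAg^{-1},gDg^\dagger,gw)\in\cC$, where $g$ is variable and $A$ need not be Hermitian. Then
\begin{equation}\label{star}
\omega(X,L,u)=\omega(A,D,w)+\Re\tr\bigl(\theta_g\wedge(\theta_A+\bt_A+A^{-1}\theta_gA)\bigr).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proposition}\label{Pbasic}
The form $\omega$ and the map $\Phi$ descend to $\cM$, and $\det\Phi=e^{2\ri n\gamma}$. The duality map satisfies
\[
\cD^*\omega=-\omega,\qquad\Phi\circ\cD=\Phi^T .
\]
The flows \eqref{flowL} and \eqref{flowX} preserve $\Phi$, and their generators contract $\omega$ to $-d\tr f(L)$ and $-d\tr f(X)$, respectively.
\end{proposition}

\begin{proof}
If $g$ is unitary and $A$ is Hermitian, the trace in \eqref{star} is purely imaginary, because $\theta_g$ is anti-Hermitian and $\theta_A+\bt_A$ is Hermitian. Thus $\omega$ is basic for $\U(n)$. The map $\Phi$ is invariant by (d), and $\det\Phi=\det(\1+\ri Z^{-1}uu^\dagger)=\det Y/\det Z=e^{2\ri n\gamma}$.

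The duality map sends $Y$ to $Y^T$ and changes the sign of the first term of \eqref{omega}, so its properties follow from (b).

Both flows preserve $\Phi$ by (d). Apply \eqref{star} with $g$ as in \eqref{flowX} and $A=X$, treating $t$ as a variable. At $t=0$ we have $\theta_g=-\frac12Xf'(X)dt$, and the last term of \eqref{star} is $-dt\wedge d\tr f(X)$. This proves the claim for \eqref{flowX}, and duality gives it for \eqref{flowL}.
\end{proof}

In particular, $\bV$ is the Hamiltonian vector field of $H$. On $\cM^\reg$ each $q_i$ is locally of the form $\tr f(X)$. Its Hamiltonian vector field $\bE_i$ generates the rescaling $v_i\mapsto e^{-t/2}v_i$, in agreement with \eqref{can}.

For $n=1$ write $X=e^q$, $L=\lambda$ and $u=(2\lambda e^q\sin\gamma)^{1/2}\xi$, where $\xi$ is a unit row vector, and put $P:=\xi^\dagger\xi$. By \eqref{sg},
\begin{equation}\label{M1}
\cM_1=\R\times(0,\infty)\times\C P^{d-1},\qquad
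\omega=d\log\lambda\wedge dq+\sigma_1,\qquad\Phi=e^{2\ri\gamma P},
\end{equation}
where $\sigma_1$ is a $\U(d)$-invariant 2-form on $\C P^{d-1}$.

\subsection{Cluster decomposition and the axioms}

Let $n=n_1+n_2$. Take $(X_a,L_a,u_a)$ representing points of $\cM_{n_a}$, $a=1,2$, such that $X_1$ and $X_2$ have no common eigenvalue. We glue them by setting
\begin{equation}\label{glue}
X=\begin{pmatrix}X_1&0\\0&X_2\end{pmatrix},\quad
L=g\begin{pmatrix}L_1&0\\0&L_2\end{pmatrix}g^\dagger,\quad
u=g\binom{u_1}{u_2},\quad g=\begin{pmatrix}\1&0\\N&\1\end{pmatrix},
\end{equation}
where $N$ is the unique solution of the Sylvester equation
\begin{equation}\label{syl}
e^{\ri\gamma}(X_2N-NX_1)L_1=\ri u_2u_1^\dagger .
\end{equation}

\begin{proposition}\label{Pglue}
Gluing is a $\U(d)$-equivariant local analytic diffeomorphism from an open subset of $\cM_{n_1}\times\cM_{n_2}$ to $\cM_n$. A point of $\cM_n$ has one preimage for each division of the eigenspaces of $X$ into two groups of total dimensions $n_1$ and $n_2$. The pull-backs of $\omega$ and $\Phi$ are given by \eqref{fus}.
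\end{proposition}

\begin{proof}
A division of the eigenspaces brings $X$ to block diagonal form, uniquely up to $\U(n_1)\times\U(n_2)$, and this can be done analytically near any point. The block Gauss decomposition then writes $L$ and $u$ uniquely as in \eqref{glue}. Put $A=g^{-1}Xg$ and $D=\diag(L_1,L_2)$. The matrix $e^{\ri\gamma}AD$ is block lower triangular. Its diagonal blocks are $e^{\ri\gamma}X_aL_a$, and its lower left block is the left-hand side of \eqref{syl}. Therefore the constraint for $(X,L,u)$ is equivalent to the constraints for the two triples $(X_a,L_a,u_a)$ together with \eqref{syl}. This proves the first two claims.

The last term of \eqref{star} vanishes, since $A$ is block lower triangular and $\theta_g$ is strictly so. The first term of $\omega(A,D,w)$ is the sum of the corresponding terms for the two diagonal blocks, and Lemma \ref{Lid}(c) applies to the second term.
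\end{proof}

Iterating, we obtain global coordinates on $\cM^\reg$.

\begin{corollary}\label{Cprim}
Fix an ordering of the eigenvalues of $X$ on $\cM^\reg$, and diagonalize $X$ in this order. Write $L=gDg^\dagger$ and $u=gw$, with $g$ lower unitriangular and $D$ diagonal, and let $w_k$ be the rows of $w$. Then the triples $(X_{kk},D_{kk},w_k)$ identify $(\cM^\reg,\omega,\Phi)$ with the open subset of $\cM_1\circledast\dots\circledast\cM_1$ on which the positions obey the chosen ordering. In particular,
\begin{equation}\label{prod}
\Phi=e^{2\ri\gamma P_1}\cdots e^{2\ri\gamma P_n},
\end{equation}
where the rank one projectors $P_k$ are independent coordinates.
\end{corollary}

\begin{theorem}\label{Tq}
For all $n,d\geq1$ and $0<\gamma<\pi$, the triple $(\cM,\omega,\Phi)$ is a real-analytic quasi-Hamiltonian $\U(d)$-space. The Hamiltonian $H$ generates the complete extension of the spin RS flow \eqref{eom}. The involution $\cD$ reverses the sign of $\omega$ and exchanges the positions with the logarithms of the eigenvalues of $L$.
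\end{theorem}

\begin{proof}
Invariance of $\omega$ and equivariance of $\Phi$ are clear, and (Q2) is Lemma \ref{Lid}(a). It remains to prove (Q1) and (Q3).

For $n=1$, both sides of (Q1) are invariant 3-forms on the symmetric space $\C P^{d-1}$, so both vanish. Fusion preserves (Q1) because of the identity
\[
\chi(\Phi_1\Phi_2)=\chi(\Phi_1)+\chi(\Phi_2)-\tfrac12d\tr(\theta_{\Phi_1}\wedge\bt_{\Phi_2}).
\]
Hence (Q1) holds on $\cM^\reg$ by Corollary \ref{Cprim}, and on $\cM$ by density.

Fusion also preserves (Q3), as we recall. Let $(\delta_1,\delta_2)\in\ker\omega\cap\ker d\Phi$, and put $\zeta=\theta_{\Phi_1}(\delta_1)=-\bt_{\Phi_2}(\delta_2)$. Pair this vector, using \eqref{fus}, with the vector field of $\eta\in\mathfrak u(d)$ on the first factor. By (Q2) the result is $-\tr(\eta\zeta)$. Thus $\zeta=0$, and so $\delta_a\in\ker\omega_a\cap\ker d\Phi_a=0$ for $a=1,2$.

We now prove (Q3) by induction on $n$. At a point where $X$ is not scalar, it follows from Proposition \ref{Pglue}. At a point where $L$ is not scalar, we first apply $\cD$. Suppose that both are scalar. A constant rescaling $(X,L,u)\mapsto(aX,bL,\sqrt{ab}\,u)$ changes neither $\omega$ nor $\Phi$, so we may take $X=L=\1$. Then $uu^\dagger=2\sin\gamma\,\1$, and after a $\U(d)$ rotation $u=\sqrt{2\sin\gamma}\,(\1_n,0)$. Modulo gauge directions, a tangent vector consists of arbitrary Hermitian matrices $\delta X,\delta L$ and an arbitrary $z\in\C^{n\times(d-n)}$, with
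\[
\delta u=\bigl(\tfrac12\sqrt{2\sin\gamma}\,(\delta X+\delta L),\,z\bigr).
\]
Here $\kappa=\kappa'=\cos\gamma\,(dX+dL)$, and therefore
\[
\omega=\tr(dL\wedge dX)+\ri\cos\gamma\,\tr(dz\wedge dz^\dagger).
\]
A vector in $\ker\omega$ has $\delta X=\delta L=0$. The upper right block of $\delta\Phi$ is a non-zero multiple of $z$, so a vector in $\ker d\Phi$ has $z=0$.
\end{proof}

By the general theory \cite{AMM}, the $\U(d)$-invariant functions on $\cM$ form a Poisson algebra. The functions $\tr f(L)$ are in involution, since $L$ is constant along \eqref{flowL}.

\section{Action-angle variables and scattering}\label{S4}

The dual of the cluster decomposition linearizes the flows. We show that it also computes their asymptotics.

\subsection{The action-angle maps}

Let $\cM':=\cD(\cM^\reg)$ be the dense open set where $L$ has simple eigenvalues $\lambda_1>\dots>\lambda_n$. Let $\cO\subset\cM_1^n$ consist of the $n$-tuples $(q_j,\lambda_j,P_j)$ with $\lambda_1>\dots>\lambda_n$. For a permutation $\tau=(\tau_1,\dots,\tau_n)$, take a representative with $L=\diag(\lambda_{\tau_1},\dots,\lambda_{\tau_n})$ and write
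\begin{equation}\label{gauss}
X=gDg^\dagger,\qquad u=gw,
\end{equation}
with $g$ lower unitriangular and $D$ diagonal. Define $W_\tau:\cM'\to\cO$ by taking $(D_{kk},\lambda_{\tau_k},w_k)\in\cM_1$ as its $\tau_k$-th component. We write $W_+$ for $\tau=(1,\dots,n)$ and $W_-$ for $\tau=(n,\dots,1)$.

\begin{proposition}\label{Paa}
Each $W_\tau$ is an isomorphism of quasi-Hamiltonian spaces from $\cM'$ onto $\cO$, where the factors of $\cO$ are fused in the order $\tau_n,\dots,\tau_1$. It transforms the flow \eqref{flowL} into $q_j\mapsto q_j+t\lambda_jf'(\lambda_j)$, with all $\lambda_j$ and $P_j$ constant.
\end{proposition}

\begin{proof}
Conjugate Corollary \ref{Cprim} by $\cD$. Changing the sign of $\omega$ and transposing $\Phi$ reverses the order of the factors in \eqref{fus}. For the last claim, let $h$ be real diagonal. The substitution $(X,u)\mapsto(hXh,hu)$ replaces $(g,D,w)$ by $(hgh^{-1},hDh,hw)$.
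\end{proof}

By \eqref{M1}, the 2-form on $\cO$ is $\sum_jd\log\lambda_j\wedge dq_j$ plus a form depending only on the $P_j$. Thus $W_\tau$ is an action-angle map. The next statement gives degenerate integrability with globally analytic integrals.

\begin{corollary}
The entries of the matrices $I_k:=u^\dagger X^{-1}L^ku$, $k\geq0$, are conserved by all flows \eqref{flowL} and have functional dimension $2nd-n$. Their joint level sets in $\cM'$ are exactly the $n$-dimensional orbits of these flows.
\end{corollary}

\begin{proof}
Conservation is immediate. By the dual of Lemma \ref{Lcyc}, $\cM'$ is parametrized by the $\lambda_j$ and the non-zero rows $u_j$ in an eigenbasis of $L$, modulo phases. The flows multiply the $u_j$ by arbitrary positive numbers. Put $\tilde u=X^{-1}u$. Multiplying the constraint by $X^{-1}$ on both sides gives $|\tilde u_j|^2=2\lambda_j(X^{-1})_{jj}\sin\gamma>0$. So $I_k=\sum_j\lambda_j^k\,\tilde u_j^\dagger u_j$ has non-zero rank one coefficients. The sequence $(I_k)$ therefore determines the $\lambda_j$ and the lines $\C u_j$. The same holds for the differentials, by the invertibility of the confluent Vandermonde matrix. These data have $2nd-n$ real parameters.
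\end{proof}

\subsection{Asymptotics of the trajectories}

At any time, the positions $q_j(t)$ and spins $v_j(t)$ are read off from \eqref{lax} in an orthonormal eigenbasis of $X(t)$. The following theorem covers every initial condition, including those with equal asymptotic velocities.

\begin{theorem}\label{Tas}
Consider any trajectory of $\bV$ in $\cM$, and let $\lambda_1\geq\dots\geq\lambda_n>0$ be the eigenvalues of $L$. There exist $\epsilon>0$, real numbers $q_j^\pm$ and row vectors $v_j^\pm$, satisfying
\[
v_j^\pm(v_k^\pm)^\dagger=\tfrac12\lambda_j\delta_{jk}\qquad\text{whenever }\lambda_j=\lambda_k,
\]
with the following property. As $t\to\pm\infty$, for a suitable labelling of the particles,
\[
q_j(t)=q_j^\pm+t\lambda_j+O(e^{-\epsilon|t|}),\qquad
\sum_{j\in G}v_j(t)^\dagger v_j(t)=\sum_{j\in G}(v_j^\pm)^\dagger v_j^\pm+O(e^{-\epsilon|t|}).
\]
Here $G$ is any class of indices sharing the same pair $(\lambda_j,q_j^\pm)$. On $\cM'$ each class has one element, and the asymptotic data are the values of $W_\pm$ at the initial point.
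\end{theorem}

\begin{proof}
We treat $t\to+\infty$; for $t\to-\infty$ one reverses the order of the eigenvalues. Take $L=\diag(\lambda_1,\dots,\lambda_n)$. Decompose $X$ and $u$ as in \eqref{gauss}, but now in blocks corresponding to the eigenspaces of $L$. A block diagonal gauge transformation makes $D=\diag(e^{q_j^+})$. Define $v^+$ by $w=2\sqrt{\sin\gamma}\,D^{1/2}v^+$. By the dual of Proposition \ref{Pglue}, each diagonal block satisfies the constraint with a scalar $L$. This gives the orthogonality relations. On $\cM'$ these data are the value of $W_+$.

Put $D_t=De^{tL}$, $g_t=e^{tL/2}ge^{-tL/2}$ and $m=g_tD_t^{1/2}$. Then
\[
X(t)=mm^\dagger,\qquad u(t)=2\sqrt{\sin\gamma}\;mv^+,\qquad g_t=\1+O(e^{-\epsilon t}).
\]
By the min-max principle, the ordered eigenvalues of $X(t)$ differ from those of $D_t$ by factors between $\|g_t^{-1}\|^{-2}$ and $\|g_t\|^2$. This proves the claim about the positions.

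Write $m=U\Lambda^{1/2}K$ with $U,K$ unitary and $\Lambda=\diag(e^{q_j(t)})$. In the eigenbasis given by $U$ we have $v(t)=Kv^+$. Subtracting $U^\dagger(g_t^\dagger)^{-1}=\Lambda^{-1/2}KD_t^{1/2}$ from $U^\dagger g_t=\Lambda^{1/2}KD_t^{-1/2}$, we get
\[
K_{jk}\,\sinh\tfrac12\bigl(q_j(t)-q_k^+-t\lambda_k\bigr)=O(e^{-\epsilon t}).
\]
If $j$ and $k$ lie in different classes, the second factor stays away from zero. Hence the unitary matrix $K$ is block diagonal with respect to the classes, up to $O(e^{-\epsilon t})$. The claim about the spins follows.
\end{proof}

Thus there are no bound states, and the maps $W_\pm^{-1}$ are the wave maps of the system on $\cM'$.

\subsection{Factorization of the scattering map}

The scattering map is $S:=W_+\circ W_-^{-1}:\cO\to\cO$. We denote by $R$ the scattering map for $n=2$, and by $R_{jk}$, $j<k$, its action on the components $j$ and $k$ of $\cO$.

\begin{theorem}\label{Tfac}
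The map $S$ is an isomorphism between the quasi-Hamiltonian structures on $\cO$ given by the incoming and the outgoing order of the particles. It is the composition of the $n(n-1)/2$ maps $R_{jk}$, taken in any order in which $(n,\dots,1)$ can be reversed by that many adjacent transpositions. In particular, $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$.

The map $R$ preserves $\lambda_1>\lambda_2$. Writing $P_j=\xi_j^\dagger\xi_j$ for the incoming data, it is given by
\begin{equation}\label{R}
\begin{aligned}
q_1^+&=q_1+\log\Delta,&\qquad\xi_1^+&=\Delta^{-1/2}\xi_1(\1+\beta_1P_2),\\
q_2^+&=q_2-\log\Delta,&\qquad\xi_2^+&=\Delta^{-1/2}\xi_2(\1+\beta_2P_1),
\end{aligned}
\end{equation}
up to the phases of the $\xi_j^+$, where
\[
\beta_1=\frac{(e^{2\ri\gamma}-1)\lambda_2}{\lambda_2-\lambda_1},\qquad
\beta_2=\frac{(e^{-2\ri\gamma}-1)\lambda_1}{\lambda_1-\lambda_2},\qquad
\Delta=1+\frac{4\lambda_1\lambda_2\sin^2\gamma}{(\lambda_1-\lambda_2)^2}\,\tr(P_1P_2).
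\]
\end{theorem}

\begin{proof}
The first claim follows from Proposition \ref{Paa}. Suppose that $\tau'$ arises from $\tau$ by replacing an adjacent pair $(k,j)$, with $j<k$, by $(j,k)$. Perform the Gauss decomposition first with one $2\times2$ block for this pair and $1\times1$ blocks elsewhere. The result is a point of $\cM_2$ and $n-2$ points of $\cM_1$, and it is the same for $\tau$ and $\tau'$. By uniqueness of the Gauss decomposition, $W_\tau$ and $W_{\tau'}$ are obtained by applying $W_-$ and $W_+$, respectively, to this point of $\cM_2$. Hence $W_{\tau'}\circ W_\tau^{-1}=R_{jk}$, which gives the factorization and the Yang--Baxter equation.

Now let $n=2$ and $L=\diag(\lambda_1,\lambda_2)$. The constraint gives $X_{jk}=\ri u_ju_k^\dagger/(e^{\ri\gamma}\lambda_k-e^{-\ri\gamma}\lambda_j)$. The two Gauss decompositions yield
\[
w_1^+=u_1,\qquad w_2^+=u_2(\1-c_{21}P_1^+),\qquad w_2^-=u_2,\qquad w_1^-=u_1(\1-c_{12}P_2),
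\]
where $c_{jk}=2\ri\lambda_k\sin\gamma/(e^{\ri\gamma}\lambda_k-e^{-\ri\gamma}\lambda_j)$. Since $(1-c_{12})^{-1}=1+\beta_1$, we have $w_1^+=w_1^-(\1+\beta_1P_2)$. Taking norms gives $|w_1^+|^2=\Delta|w_1^-|^2$. This proves the first line of \eqref{R}, because $|w_j^\pm|^2=2\lambda_je^{q_j^\pm}\sin\gamma$. The sum of the two positions is $\log\det X$ in both charts, which gives $q_2^+$.

Finally, put $s=\xi_1\xi_2^\dagger$. Using $c_{21}(1+\bar\beta_1)=-\beta_2$ and $\beta_1\beta_2|s|^2=1-\Delta$, we find
\[
\Delta\,\xi_2(\1-c_{21}P_1^+)=\Delta\,\xi_2+\beta_2\bar s\,(\xi_1+\beta_1s\,\xi_2)=\xi_2(\1+\beta_2P_1).
\]
The squared norm of the right-hand side is $\Delta$.
\end{proof}

Parallel spins experience the position shift of \cite{Ru}, while orthogonal spins do not interact. The spin part of \eqref{R} is the polarization map of vector solitons \cite{Ma,CZ} with spectral parameters on a ray. For $\gamma=\pi/2$ it is the map of matrix KdV solitons \cite{GV}.

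\section{When is the system Hamiltonian?}\label{S5}

We now ask whether $\omega$ can be replaced by a symplectic form.

\begin{definition}
A smooth 2-form $\Omega$ on $\cM^\reg$ is \emph{canonical} if it is closed, is preserved by $\bV$, and satisfies $\iota_{\bE_i}\Omega=-dq_i$ for all $i$.
\end{definition}

For a symplectic form, the last condition is \eqref{can}. The definition prescribes no Hamiltonian, and it assumes neither non-degeneracy nor $\U(d)$-invariance. For $d=1$ the map $\Phi$ is constant, and $\omega$ itself is a canonical symplectic form.

\begin{theorem}\label{Tmain}
Let $d\geq2$.
\begin{enumerate}
\item[(i)] If $n\min(\gamma,\pi-\gamma)<\pi$, then $\Phi=e^\mu$ for an analytic equivariant map $\mu:\cM\to\mathfrak u(d)$, and
\begin{equation}\label{Om}
\Omega:=\omega-\frac12\int_0^1\tr(\mu\,\theta_s\wedge\theta_s)\,ds,\qquad\theta_s:=e^{-s\mu}de^{s\mu},
\end{equation}
is a $\U(d)$-invariant analytic symplectic form on $\cM$ with moment map $\mu$. It is canonical, $H$ generates $\bV$, and $\cD$ is anti-symplectic.
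\item[(ii)] If $n\min(\gamma,\pi-\gamma)\geq\pi$, then there is no canonical 2-form on $\cM^\reg$.
\end{enumerate}
\end{theorem}

\subsection{Existence below the threshold}

\begin{proof}[Proof of Theorem \ref{Tmain}(i)]
Suppose that $n\gamma<\pi$. Consider the path $U(s)=e^{2\ri s\gamma P_1}\cdots e^{2\ri s\gamma P_n}$ from $\1$ to \eqref{prod}. The matrix $-\ri\dot UU^{-1}$ is positive semi-definite with trace $2n\gamma$. So the eigenphases of $U(s)$, continued from $0$, are non-decreasing and have sum $2n\gamma s$. Hence the spectrum of $\Phi$ lies in the arc $\{e^{\ri\varphi}:0\leq\varphi\leq2n\gamma\}$ on $\cM^\reg$, and by continuity on $\cM$. This arc is not the whole circle, so a fixed branch of the logarithm defines $\mu$. If instead $n(\pi-\gamma)<\pi$, we argue in the same way with $e^{2\ri\gamma P}=e^{-2\ri(\pi-\gamma)P}$.

The rest follows \cite[\S3.3]{AMM}. By the homotopy formula, the term subtracted in \eqref{Om} is a primitive of $\chi(e^\mu)$, so $d\Omega=0$. Let $\bt_s=e^{s\mu}\theta_se^{-s\mu}$. From
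\[
\iota_{\zeta_\cM}\theta_s=\zeta-e^{-s\mu}\zeta e^{s\mu},\qquad
\partial_s\theta_s=d\mu+[\theta_s,\mu],\qquad\partial_s\bt_s=d\mu+[\mu,\bt_s]
\]
we obtain $\iota_{\zeta_\cM}\tr(\mu\,\theta_s\wedge\theta_s)=\tr\bigl(\zeta(\partial_s\theta_s+\partial_s\bt_s-2d\mu)\bigr)$. Together with (Q2), this gives $\iota_{\zeta_\cM}\Omega=d\tr(\zeta\mu)$.

A vector in $\ker\Omega$ therefore annihilates $d\mu$. It then lies in $\ker\omega\cap\ker d\Phi=0$, so $\Omega$ is symplectic. The vector fields $\bV$ and $\bE_i$ preserve $\mu$, so they have the same contractions with $\Omega$ as with $\omega$. Finally, $\cD$ transposes $\mu$, which changes the sign of the integral in \eqref{Om}.
\end{proof}

\subsection{The obstruction}

\begin{proof}[Proof of Theorem \ref{Tmain}(ii)]
The hypothesis forces $n\geq2$. Suppose that $\Omega$ is canonical. The submanifold on which all spins lie in $\C^2\subset\C^d$ is preserved by $\bV$ and the $\bE_i$, so by pulling back we may assume that $d=2$. These vector fields and the $q_i$ are $\SU(2)$-invariant, so by averaging we may assume that $\Omega$ is $\SU(2)$-invariant.

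Write $\Phi=e^{\ri n\gamma}\Psi$ with $\Psi\in\SU(2)$, and define $r\in[0,\pi]$ by $\tr\Psi=2\cos r$. On the open set $\cM^\circ:=\{0<r<\pi\}\subset\cM^\reg$ we have $\Psi=e^{r\nu}$, with a unique smooth $\nu\in\mathfrak{su}(2)$ satisfying $\nu^2=-\1$.

\medskip\noindent\emph{Step 1: $\Psi$ takes both values $\pm\1$, its differential has rank at least $2$ everywhere, and $\cM^\circ$ is connected.}
By \eqref{prod}, $\Psi=e^{\gamma\nu_1}\cdots e^{\gamma\nu_n}$, where the $\nu_k=\ri(2P_k-\1)$ range independently over a 2-sphere. Varying $\nu_1$ shows that $d\Psi$ has rank at least $2$. The closed set $\{\Psi=\pm\1\}$ is thus locally contained in a submanifold of codimension $2$, and its complement $\cM^\circ$ is connected.

Since $e^{\gamma\nu}=-e^{(\pi-\gamma)(-\nu)}$, it suffices to find the values $\pm\1$ when $\gamma\leq\pi/2$. Let $C$ be the conjugacy class of the $e^{\gamma\nu_k}$, so that $C^{-1}=C$. The set $C^k$ of $k$-fold products is connected and conjugation invariant. Hence it consists of the elements whose angle $r$ lies in some interval. For $C^2$ this interval contains $0$ and $2\gamma$. It follows that $C\subset C^2$, and hence that $\1\in C^k$ for all $k\geq2$.

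Let $k\leq n$ be minimal with $k\gamma\geq\pi$. If $k=2$, then $\gamma=\pi/2$ and $-\1\in C^2$. If $k\geq3$, then $C^{k-1}$ contains all angles in $[0,(k-1)\gamma]$, including $\pi-\gamma$, and so $-\1\in C^k$. In either case $C^k=\SU(2)$, and therefore $C^n=\SU(2)$.

\medskip\noindent\emph{Step 2: the Hamiltonian vector field of $r$ is the same for $\omega$ and $\Omega$.}
Call a locally defined function $f$ \emph{good} if there is a vector field $\bV_f$ with
\[
\bV_f[\Phi]=0,\qquad\iota_{\bV_f}\omega=\iota_{\bV_f}\Omega=-df .
\]
The $q_i$ are good, and smooth functions of good functions are good. If a vector field $\bW$ preserves $\omega$, $\Omega$ and $\Phi$, and $f$ is good, then $\bW[f]$ is good, with vector field $[\bW,\bV_f]$. This applies to $\bW=\bV$ and to $\bW=\bE_j$.

Thus $\bV[q_i]=2F_{ii}$ is good, and so is $\bE_j[\bV[\bV[q_i]]]$. For $j\neq i$, equation \eqref{newton} shows that the latter is $|F_{ij}|^2$ times a nowhere vanishing function of $q_{ij}$. Hence $|F_{ij}|^2$ is good.

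Let $s_i\in\R^3\setminus0$ represent the traceless part of $v_i^\dagger v_i$, normalized by $|s_i|=F_{ii}$. The $q_i$ and $s_i$ are coordinates on $\cM^\reg$, the group $\SU(2)$ rotates the $s_i$, and
\[
s_i\cdot s_j=2|F_{ij}|^2-F_{ii}F_{jj}.
\]
These scalar products are good. Consider the dense open set where the first $\min(n,3)$ vectors $s_i$ are linearly independent. There, every smooth invariant function is locally a smooth function of the $q_i$ and the scalar products. So $r$ is locally good on a dense open subset of $\cM^\circ$.

Let $\bW_\nu$ be the vector field on $\cM^\circ$ whose value at $m$ is that of $\nu(m)_\cM$. It satisfies $\bW_\nu[\Phi]=[\Phi,\nu]=0$. By (Q2) and $\tr(\nu\,d\nu)=0$, we have $\iota_{\bW_\nu}\omega=\tr(\nu\,\theta_\Psi)=-2dr$. By (Q3), $\bW_\nu=\bV_{2r}$ wherever $r$ is good. By continuity,
\begin{equation}\label{key}
\iota_{\bW_\nu}\Omega=-2dr\qquad\text{on }\cM^\circ .
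\end{equation}

\medskip\noindent\emph{Step 3: the moment map of $\Omega$ cannot be continuous.}
Since $\Omega$ is closed and invariant, the formula $\tr([\zeta,\eta]\mu)=\Omega(\eta_\cM,\zeta_\cM)$ defines a smooth equivariant map $\mu:\cM^\reg\to\mathfrak{su}(2)$ with $\iota_{\zeta_\cM}\Omega=d\tr(\zeta\mu)$. By \eqref{key} and the invariance of $r$,
\[
\bW_\nu[\tr(\zeta\mu)]=\Omega(\zeta_\cM,\bW_\nu)=2\zeta_\cM[r]=0 .
\]
Equivariance gives $\bW_\nu[\mu]=[\mu,\nu]$, so $\mu=\rho\nu$ for a real function $\rho$ on $\cM^\circ$. Then $\iota_{\bW_\nu}\Omega=\tr(\nu\,d\mu)=-2d\rho$. Comparing with \eqref{key} and using the connectedness of $\cM^\circ$, we get
\[
\mu=(r+c)\,\nu\qquad\text{on }\cM^\circ,
\]
with a single constant $c$.

Take a point where $\Psi=\pm\1$. By Step 1 there is a curve through it along which $\Psi=\pm(\1+t\zeta+O(t^2))$ with $\zeta\neq0$. The limits of $\nu$ as $t\to0^+$ and $t\to0^-$ are opposite to each other. Continuity of $\mu$ forces $r+c=0$ at this point. The value $\Psi=\1$ gives $c=0$ and the value $\Psi=-\1$ gives $c=-\pi$, a contradiction.
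\end{proof}

\begin{remark}
The proof works unchanged if the positions are confined to an arbitrarily small ball, so the obstruction is unrelated to collisions. It also applies to the real part of the pull-back of any holomorphic symplectic form that obeys \eqref{can} and is preserved by the complexified flow. When \eqref{thr} fails, such a form must be singular somewhere on the real slice. This explains why the holomorphic results do not restrict to the present real form.
\end{remark}

The condition on the positions cannot be omitted from Theorem \ref{Tmain}(ii).

\begin{proposition}
For all $n$, $d$ and $\gamma$, the manifold $\cM$ carries a $\U(d)$-invariant analytic symplectic form for which $H$ generates $\bV$.
\end{proposition}

\begin{proof}
We identify $\cM$ with the phase space of the hyperbolic Gibbons--Hermsen model. Equip $T^*\GL(n,\C)\times\C^{n\times d}=\{(g,J,w)\}$ with the exterior derivative of $2\Re\tr(J\bt_g)-\operatorname{Im}\tr(w^\dagger dw)$. Let $\U(n)\times\U(n)$ act by $(k_1gk_2^{-1},k_1Jk_1^{-1},k_2w)$, and impose the moment map constraints
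\[
J=J^\dagger,\qquad g^{-1}Jg-(g^{-1}Jg)^\dagger-\ri ww^\dagger=-\ri\1 .
\]
With $G=gg^\dagger$ and $u=gw$, the second constraint reads $(J+\frac\ri2)G-G(J-\frac\ri2)=\ri uu^\dagger$. As in Lemma \ref{Lcyc}, it determines $G$, which is positive definite exactly when $(J,u)$ is cyclic. So the action is free on the constraint surface, and the symplectic quotient is the space of cyclic pairs $(J,u)$ modulo $\U(n)$. Setting $L=e^J$ identifies it with $\cM$, by the dual of Lemma \ref{Lcyc}. The Hamiltonian $\Re\tr e^J$ fixes $J$ and $w$ and gives $\dot g=\frac12e^Jg$. The reduced flow is therefore $u\mapsto e^{tL/2}u$.
\end{proof}

When $d\geq2$ and \eqref{thr} fails, this form necessarily violates \eqref{can}.

\section{Conclusion}\label{S6}

We have extended the global action-angle theory, the self-duality and the factorized scattering of the hyperbolic RS model to the spin system of Krichever and Zabrodin. The natural geometry of this real form is quasi-Hamiltonian. For $d\geq2$, it can be converted into a symplectic geometry with canonical positions precisely under the condition \eqref{thr}.

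Some questions remain. Theorem \ref{Tmain}(ii) concerns closed 2-forms, and we have not excluded degenerate Poisson brackets satisfying \eqref{can}. It would also be interesting to know whether the obstruction persists if one requires only $\{q_i,q_j\}=0$. Finally, the fusion structure suggests that a unitary quantization beyond the threshold should combine the spins by a fusion rule instead of the ordinary tensor product. We leave this as a conjectural direction.

\appendix
\section{Proof of Lemma \ref{Lid}}\label{SA}

\noindent\emph{Part (a).} From $\ri uu^\dagger=Y-Z$ and $\Phi^\dagger=\1-\ri u^\dagger Y^{-1}u$ we get
\[
\Phi^\dagger u^\dagger Z^{-1}=u^\dagger Y^{-1},\qquad Z^{-1}u\,\Phi^\dagger=Y^{-1}u .
\]
Hence $\Phi^\dagger\Phi=\Phi^\dagger+\ri u^\dagger Y^{-1}u=\1$. Differentiating $\Phi$ and using the same identities gives
\begin{equation}\label{MC}
\begin{aligned}
\theta_\Phi&=\ri\bigl(du^\dagger Z^{-1}u+u^\dagger Y^{-1}du-u^\dagger Y^{-1}\kappa Z^{-1}u\bigr),\\
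\bt_\Phi&=\ri\bigl(du^\dagger Y^{-1}u+u^\dagger Z^{-1}du-u^\dagger Z^{-1}\kappa'Y^{-1}u\bigr).
\end{aligned}
\end{equation}
Both terms of $\sigma$ are real, since $Y^{-1}+Z^{-1}$, $\kappa$ and $\kappa'$ are Hermitian. Contraction with $\zeta_\cM$ sends $du$, $du^\dagger$, $\kappa$, $\kappa'$ to $u\zeta$, $-\zeta u^\dagger$, $-\ri u\zeta u^\dagger$, $\ri u\zeta u^\dagger$, respectively. Substituting in \eqref{sigma} and comparing with \eqref{MC} gives (Q2).

\medskip\noindent\emph{Part (b).} The substitution sends $Z$, $\kappa$, $\kappa'$ to $Z^T$, $\kappa'^T$, $\kappa^T$. Transposing inside the traces shows that each term of $\sigma$ changes sign. The formula for $\Phi$ is immediate.

\medskip\noindent\emph{Part (c).} The non-zero off-diagonal blocks of the inverses are
\[
(Y^{-1})_{21}=-\ri Y_2^{-1}u_2u_1^\dagger Y_1^{-1},\qquad(Z^{-1})_{12}=\ri Z_1^{-1}u_1u_2^\dagger Z_2^{-1},
\]
and the second formula gives $\Phi=\Phi_1\Phi_2$. The diagonal blocks of $\kappa,\kappa'$ are the forms $\kappa_a,\kappa'_a$ of the two subsystems, and
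\[
\kappa_{12}=-\ri\,du_1u_2^\dagger,\qquad\kappa_{21}=\ri u_2du_1^\dagger,\qquad
\kappa'_{12}=-\ri u_1du_2^\dagger,\qquad\kappa'_{21}=\ri\,du_2u_1^\dagger .
\]
Using \eqref{MC}, the blocks of $K:=Y^{-1}\kappa Z^{-1}$ are
\[
\begin{aligned}
K_{11}&=Y_1^{-1}\kappa_1Z_1^{-1},&
K_{12}&=\ri Y_1^{-1}(\kappa_1Z_1^{-1}u_1-du_1)u_2^\dagger Z_2^{-1},\\
K_{21}&=-\ri Y_2^{-1}u_2(u_1^\dagger Y_1^{-1}\kappa_1-du_1^\dagger)Z_1^{-1},&
K_{22}&=Y_2^{-1}(\kappa_2+\ri u_2\theta_{\Phi_1}u_2^\dagger)Z_2^{-1}.
\end{aligned}
\]
Put $\alpha=u_2^\dagger Z_2^{-1}du_2$ and $\beta=du_2^\dagger Y_2^{-1}u_2$. The first term of $2\sigma$ contributes the mixed terms
\[
\tr(du_1^\dagger Z_1^{-1}u_1\wedge\alpha)+\tr(u_1^\dagger Y_1^{-1}du_1\wedge\beta).
\]
The second term, $\tr(K\wedge\kappa')$, contributes
\[
-\tr\bigl(u_1^\dagger Y_1^{-1}(\kappa_1Z_1^{-1}u_1-du_1)\wedge\alpha\bigr)
-\tr\bigl((u_1^\dagger Y_1^{-1}\kappa_1-du_1^\dagger)Z_1^{-1}u_1\wedge\beta\bigr)
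+\ri\tr\bigl(\theta_{\Phi_1}\wedge u_2^\dagger Z_2^{-1}\kappa_2'Y_2^{-1}u_2\bigr).
\]
By \eqref{MC}, the sum of all these terms is
\[
-\ri\tr\bigl(\theta_{\Phi_1}\wedge(\alpha+\beta-u_2^\dagger Z_2^{-1}\kappa_2'Y_2^{-1}u_2)\bigr)=-\tr(\theta_{\Phi_1}\wedge\bt_{\Phi_2}).
\]

\medskip\noindent\emph{Part (d).} The invariance of $\Phi$ is clear. Write $\theta=\theta_g$. Apart from outer factors $g$ and $g^\dagger$, which cancel in the traces, the substitution acts by
\[
du\mapsto du+\theta u,\qquad\kappa\mapsto\kappa+\theta Z+Y\theta^\dagger,\qquad\kappa'\mapsto\kappa'+\theta Y+Z\theta^\dagger .
\]
The terms of $2\sigma$ linear in $\theta$ are
\[
\tr\bigl(Y^{-1}\theta\wedge(\kappa'+\ri u\,du^\dagger)\bigr)-\tr\bigl(Z^{-1}\theta\wedge(\kappa-\ri u\,du^\dagger)\bigr)=\tr\bigl(\theta\wedge(\bt_Y-\bt_Z)\bigr),
\]
and the terms linear in $\theta^\dagger$ are their complex conjugates. Since $\tr(\theta\wedge\theta)=0$, the quadratic terms are
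\[
\tr\Bigl(\bigl((Y^{-1}+Z^{-1})\theta(Y-Z)+Y^{-1}\theta Z-Z^{-1}\theta Y\bigr)\wedge\theta^\dagger\Bigr)
=\tr\bigl((Y^{-1}\theta Y-Z^{-1}\theta Z)\wedge\theta^\dagger\bigr).
\]
This equals $2\Re\tr(Y^{-1}\theta Y\wedge\theta^\dagger)$, which proves \eqref{sg}.

\medskip\noindent\emph{Part (e).} Put $\theta=\theta_g$, $\vartheta=D\theta^\dagger D^{-1}$ and $\psi=A^{-1}\theta A$. The first term of $\omega(X,L,u)$ is
\[
\Re\tr\bigl((\theta+\bt_D+\vartheta)\wedge(\theta_A+\psi-\theta)\bigr).
\]
We have $e^{\ri\gamma}XL=gYg^\dagger$ with $Y=e^{\ri\gamma}AD$. Using $\Re\tr(\theta\wedge\bt_Z)=\Re\tr(\theta^\dagger\wedge\theta_Y)$, the correction term in \eqref{sg} becomes
\[
\Re\tr\bigl(\theta\wedge\bt_A+\psi\wedge\bt_D-\vartheta\wedge\theta_A-\theta\wedge\bt_D+\psi\wedge\vartheta\bigr).
\]
The sum of the last two displays is
\[
\Re\tr\bigl(\bt_D\wedge\theta_A+\theta\wedge(\theta_A+\bt_A+\psi)-\vartheta\wedge\theta\bigr).
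\]
Since $D$ is Hermitian, $\tr(\vartheta\wedge\theta)$ is purely imaginary, and \eqref{star} follows.\qed

\end{document}
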